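\documentclass[a4paper, 12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=20truemm, left=20truemm, right=20truemm]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{prop}[dfn]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[dfn]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\BAut}{\operatorname{BAut}}
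\newcommand{\Shv}{\operatorname{Shv}}
\newcommand{\fib}{\operatorname{fib}}

\title{Reciprocal continuous fields of Kirchberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the correspondence between continuous fields of $\cO_{n+1}$ and of $\M_n(\cO_\infty)$ to fields of Kirchberg algebras which need not be locally trivial, and determine how far it extends.
A separable unital continuous field of UCT Kirchberg algebras over a closed manifold has a reciprocal field if and only if the K-theory restriction maps from closed sets to closed subsets of their interiors have finitely generated images.
On these fields reciprocity is an involution, which reverses the spaces of homomorphisms and preserves the classifying space of the automorphism group.
It is not a fiberwise operation, and it applies to some fields none of whose fibers has a reciprocal algebra.
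We also characterize the finite CW-complexes over which this duality holds.
\end{abstract}

\section{Introduction}
The subject of this paper is a duality for continuous fields of Kirchberg algebras.
For a connected finite CW-complex $X$, T. Sogabe constructed in \cite{S1} a natural bijection
$$T_X : [X, \BAut(\cO_{n+1})]\to [X, \BAut(\M_n(\cO_\infty))].$$
He explained it in \cite{S2} by Spanier--Whitehead K-duality (see \cite{KS}): every unital UCT Kirchberg algebra with finitely generated K-groups has a reciprocal algebra, and the locally trivial fields of the two algebras correspond to each other.
This is the closest earlier result known to us.

Separable unital fields of $\cO_{n+1}$ over a finite dimensional space are always locally trivial \cite{D2}, but this is exceptional.
A field of Kirchberg algebras can be nowhere locally trivial even if all its fibers are isomorphic \cite{DE}.
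Such a field has no classifying map, and the method of \cite{S1, S2} does not apply to it.

In this paper, we define the reciprocal $\hat{A}$ of a separable unital continuous field $A$ of UCT Kirchberg algebras by a universal property in $KK_X$-theory (Definition \ref{rec}).
We call $A$ \emph{tame} if
$$K_*(A(F'))\to K_*(A(F))$$
has finitely generated image whenever the closed set $F$ lies in the interior of the closed set $F'$.
Our main result says that, over a closed manifold $X$, the field $\hat{A}$ exists if and only if $A$ is tame (Theorem \ref{M}).
For tame fields one then has
$$\hat{\hat{A}}\cong A,\qquad \Hom_X(A, B)\simeq \Hom_X(\hat{B}, \hat{A}),\qquad \BAut_X(A)\simeq \BAut_X(\hat{A}).$$
Over a finite CW-complex, this duality holds for all tame fields exactly when the dualizing sheaf for K-theory is invertible (Theorems \ref{M} and \ref{base}).

For fields of $\cO_{n+1}$ we recover the map $T_X$ (Corollary \ref{T}).
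Away from the locally trivial case, the fibers of $A$ do not decide whether $\hat{A}$ exists.
There is a field of Cuntz algebras without a reciprocal, and there is a nowhere locally trivial field which has a reciprocal although none of its fibers has one (Remark \ref{ex2}).
We also obtain a form of Alexander duality: tame fields over an arbitrary closed subset $Z$ of a closed manifold classify the tame fields over the manifold whose fibers outside $Z$ are $\cO_\infty$ (Corollary \ref{alex}).
The UCT for the fibers is assumed throughout, and we do not know how to remove it.

The proof identifies reciprocity with Verdier duality, applied to the homotopy fiber of the unit in a sheaf of $KU$-modules.
K-theory sheaves were used to classify fields in \cite{DE}, and functor formalisms for E-theory over a space are studied in \cite{Bu2}.
We claim no novelty for the dictionary between fields and sheaves in Section 2.3, whose case of a point goes back to \cite{D4}, but we prove it in the form that we need.
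Tameness is the K-theoretic version of Wilder's property $(P, Q)$ (see \cite{Br}), and the use of such conditions for biduality is classical (see \cite{BM}, and \cite{HM} for a modern treatment).
The necessity of tameness comes from the separability of $\hat{A}$ by a Baire category argument, which extends to towers a classical fact on abelian groups with countable $\Hom$ and $\Ext$ (see \cite{NR}).

\section{Preliminaries}
\subsection{Notation}
Let $X$ be a finite dimensional compact metrizable space.
For subsets of $X$, we write $E\Subset E'$ if the closure of $E$ lies in the interior of $E'$.
For a $C(X)$-algebra $A$, an open set $U$ and a closed set $F$, we put $A(U):=C_0(U)A$ and $A(F):=A/A(X\setminus F)$, and we denote the fiber at $x$ by $A_x$.
Homomorphisms of $C(X)$-algebras are always $C(X)$-linear.
We denote by $\K$ the algebra of compact operators.

Let $\fB_X$ be the class of separable nuclear continuous $C(X)$-algebras whose fibers satisfy the UCT.
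It is closed under suspensions, mapping cones, countable direct sums and the tensor product $\otimes_X$ over $C(X)$ (see \cite{Bl}).
A \emph{Kirchberg field} is a unital member of $\fB_X$ all of whose fibers are Kirchberg algebras.
Such a field absorbs $\cO_\infty$ by \cite{HRW}.
For Kirchberg fields $A, B$, we denote by $\Hom_X(A, B)$ the space of unital homomorphisms and by $\Aut_X(A)$ the automorphism group, both with the point-norm topology.

We write $KK_X$ for Kasparov's theory of separable $C(X)$-algebras \cite{Ka}.
It is a triangulated category with countable coproducts given by direct sums, and it is universal for split exact, stable, homotopy invariant functors (see \cite[Sec. 3]{MN}).
We use the following results of M. Dadarlat and E. Kirchberg.

\begin{thm}[{\cite[Th. 1.1, 2.5, 2.7]{D3}, \cite{Ki}, \cite{G}}]\label{cl}
Let $A, B$ be Kirchberg fields over $X$, and let $D, E\in\fB_X$.

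1) An element of $KK_X(D, E)$ is invertible if and only if it induces an isomorphism $K_*(D_x)\to K_*(E_x)$ for every $x$.

2) There are a Kirchberg field $D^\sharp$ and a homomorphism $D\to D^\sharp$ which is a $KK_X$-equivalence.

3) Let $C$ be $A$ or $C(X)$.
Every element of $KK_X(C, B)$ is the class of a homomorphism $C\to B\otimes\K$ which is non-zero on every fiber, and this homomorphism is unique up to asymptotic unitary equivalence with multiplier unitaries.
Two unital homomorphisms $A\to B$ with the same class are asymptotically unitarily equivalent in $B$.

4) Every invertible element of $KK_X(A, B)$ sending $[1_A]_0$ to $[1_B]_0$ is the class of an isomorphism.
\end{thm}

By 2) and 3), every element of $KK_X(D, E)$ is given by a diagram of homomorphisms
\begin{equation}\label{zig}
D\to D^\sharp\to E^\sharp\otimes\K\leftarrow E
\end{equation}
whose outer arrows are $KK_X$-equivalences.
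In particular, it has a cone in $\fB_X$.

\subsection{Sheaves of $KU$-modules}
For a $KU$-module $N$, we put $\pi_*N:=\pi_0N\oplus\pi_1N$ and denote the dual module by $N^\vee$.
Every $KU$-module is the cofiber of a map of free modules which is injective on $\pi_*$.
We call the module \emph{finite} if $\pi_*N$ is finitely generated, and then $N\to N^{\vee\vee}$ is an equivalence.
There is a natural exact sequence
\begin{equation}\label{uct}
0\to \Ext(\pi_*N, \Z)\to \pi_*(N^\vee)\to \Hom(\pi_*N, \Z)\to 0.
\end{equation}

Let $\Shv(X)$ be the stable $\infty$-category of sheaves of $KU$-modules on $X$.
We denote by $\one$ its tensor unit, by $\underline{\Hom}$ its internal Hom, and by $[\cF, \cG]$ the group of homotopy classes of maps.
For a closed set $F$, we put $\cF(F):=\varinjlim_{U\supset F}\cF(U)$.
By \cite[Th. 7.3.4.9]{L1}, this identifies sheaves with the contravariant functors on closed sets which satisfy
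\begin{equation}\label{ksh}
\cF(\emptyset)=0,\qquad \cF(F\cup F')\simeq\cF(F)\times_{\cF(F\cap F')}\cF(F'),\qquad \cF(F)\simeq\varinjlim_{F\Subset F'}\cF(F').
\end{equation}
In particular, $\cF\mapsto\cF(F)$ preserves colimits.
Since $X$ is finite dimensional, a map of sheaves is an equivalence if it is so on all stalks (see \cite[Cor. 7.2.1.12, Th. 7.2.3.6]{L1}).
We call $\cF$ \emph{countable} if $\pi_*\cF(F)$ is countable for every closed set $F$.

For a locally closed set $J$, let $\one_J$ be the constant sheaf on $J$ extended by zero.
For an open set $U$, one has $[\Sigma^i\one_U, \cF]=\pi_i\cF(U)$, and the sections with compact support are
$$\cF_c(U):=(\one_U\otimes\cF)(X)=\fib(\cF(X)\to\cF(X\setminus U)).$$
The adjunctions for a closed set $Z$ and its complement give the following:
\begin{equation}\label{orth}
\text{if $\cF$ has zero stalks on $Z$ and $\cG$ has zero stalks outside $Z$, then $[\cF, \cG]=0$.}
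\end{equation}

The functor $\cF\mapsto\cF(X)$ has a right adjoint, whose value at $KU$ is the dualizing sheaf $\omega_X$.
We use the two duals
$$\DD\cF:=\underline{\Hom}(\cF, \omega_X),\qquad \cD\cF:=\underline{\Hom}(\cF, \one).$$
By adjunction, the Verdier dual satisfies $(\DD\cF)(U)=\cF_c(U)^\vee$.

A sheaf is invertible for $\otimes$ if and only if it is locally equivalent to a shift of $\one$.
Indeed, the stalk at $x$ of an invertible sheaf is a shift of $KU$, and a local section representing a generator has a dualizable cofiber $\mathcal{C}$ with $\mathcal{C}_x=0$.
The identity section of $\mathcal{C}\otimes\cD\mathcal{C}$ then vanishes near $x$, and so does $\mathcal{C}$.
The converse is checked locally.

If $X$ is a closed topological $d$-manifold, then $\omega_X$ is invertible.
For a chart $W\cong\mathbb{R}^d$, a generator of $\pi_*\omega_X(W)=\Z$ restricts to a generator on every open ball, and hence trivializes $\omega_X$ over $W$.

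\subsection{The sheaf $\cK A$}
We regard K-theory as a lax monoidal functor $K$ from C*-algebras to $KU$-modules, which is homotopy invariant, stable, exact and continuous (see \cite{Bu1}).
For a $C(X)$-algebra $A$, the functor $F\mapsto K(A(F))$ satisfies (\ref{ksh}), and defines a sheaf $\cK A$ with stalks $K(A_x)$.
It is countable if $A$ is separable.
Looking at the stalks, one sees that $\cK C_0(U)\simeq\one_U$, that $\cK$ preserves direct sums, and that it sends extensions to fiber sequences.
By the universal property, $\cK$ induces maps $KK_X(A, B)\to[\cK A, \cK B]$.

The sheaf $\cK A$ is the sheafification of $U\mapsto K(A(\overline{U}))$.
Thus the products $K(A(F))\otimes K(B(F))\to K((A\otimes_XB)(F))$ give a map
\begin{equation}\label{mon}
\cK A\otimes\cK B\to\cK(A\otimes_XB),\qquad A, B\in\fB_X.
\end{equation}
It is an equivalence by the K\"unneth theorem \cite{RS} for the fibers, and it is natural for $KK_X$-classes by (\ref{zig}).

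\begin{prop}\label{kk}
The map $KK_X(A, B)\to[\cK A, \cK B]$ is bijective for all $A, B\in\fB_X$, and every countable sheaf is equivalent to $\cK A$ for some $A\in\fB_X$.
\end{prop}
\begin{proof}
Let $\mathfrak{L}$ be the class of those $A\in\fB_X$ for which the map is bijective for every separable $C(X)$-algebra $B$.
It is closed under $KK_X$-equivalence, suspensions and countable sums, and under cones by the five lemma.
It contains $C(X)$, since both groups are then $K_0(B)$.

First, we show $C_0(U)\in\mathfrak{L}$.
Let $H(A, B)$ denote either $KK_X(A, B)$ or $[\cK A, \cK B]$.
For $V\subset F\subset W$ with $V, W$ open and $F$ closed, the maps
$$H(C(X), B(F))\to H(C_0(W), B(F)),\qquad H(C_0(V), B)\to H(C_0(V), B(F))$$
are bijective.
For sheaves this follows from (\ref{orth}).
For $KK_X$, the adjunctions between restriction and extension in \cite[Sec. 3]{MN} identify the first two groups with $KK_F(C(F), B(F))$ and the last two with $KK_V(C_0(V), B(V))$.

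Write $U$ as the union of open sets $U_n\Subset U_{n+1}$.
These bijections intertwine the towers $H(C_0(U_n), B)$ and $H(C(X), B(\overline{U_n}))$, naturally in $H$.
Thus the comparison map between the two towers $H(C_0(U_n), B)$ is bijective on $\varprojlim$ and $\varprojlim^1$.
It follows that the cone of $1-\text{shift}$ on $\bigoplus_nC_0(U_n)$ lies in $\mathfrak{L}$.
The inclusions induce a $KK_X$-class from this cone to $C_0(U)$, which is invertible by Theorem \ref{cl}, 1).

Next, let $\cG$ be a countable sheaf.
Each element of $\pi_i\cG(\overline{V})$, with $V$ in a countable base and $i=0, 1$, gives a map $\Sigma^i\one_V\to\cG$.
The sum of all these maps is surjective on the homotopy groups of the stalks, and its cofiber $\cG_1$ is countable.
Repeating this, we get maps $\cG\to\cG_1\to\cG_2\to\cdots$ which vanish on the homotopy groups of the stalks.
Hence $\varinjlim\cG_n=0$ and $\cG\simeq\varinjlim\fib(\cG\to\cG_n)$.
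So $\cG$ is built from the sheaves $\one_V$ by shifts, cofibers and countable sums.
The essential image of $\mathfrak{L}$ is closed under these operations, because $\cK$ is full on $\mathfrak{L}$.
Thus it contains $\cG$.

Finally, let $A\in\fB_X$.
There are $A'\in\mathfrak{L}$ and an equivalence $\cK A'\to\cK A$.
It lifts to an element of $KK_X(A', A)$, which is invertible by Theorem \ref{cl}, 1).
Therefore $A\in\mathfrak{L}$.
\end{proof}

A \emph{pointed sheaf} is a map $u:\one\to\cF$ in $\Shv(X)$.
The unit of a Kirchberg field $A$ makes $\cK A$ a pointed sheaf.
Since $\cK$ inverts homotopy equivalences, it extends to the $\infty$-category of separable $C(X)$-algebras whose mapping spaces are the point-norm spaces of homomorphisms (apply \cite[Prop. 1.3.4.7]{L2} to the opposite category).

\begin{thm}\label{dic}
The functor $\cK$ is an equivalence from the $\infty$-category of Kirchberg fields, with the mapping spaces $\Hom_X(A, B)$, to that of countable pointed sheaves.
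Moreover, it identifies the weak homotopy type of the space of isomorphisms $A\to B$ with that of the space of pointed equivalences $\cK A\to\cK B$.
\end{thm}
\begin{proof}
Let $u:\one\to\cF$ be countable.
By Proposition \ref{kk} and Theorem \ref{cl}, we may assume $\cF=\cK B$ for a Kirchberg field $B$, and $u=[p]_0$ for a projection $p\in B\otimes\K$ which is non-zero in every fiber.
The Kirchberg field $p(B\otimes\K)p$ realizes $u$.

Let $A, B$ be Kirchberg fields.
For $C=A$ or $C(X)$, let $P(C)$ be the space of homomorphisms $C\to B\otimes\K$ which are non-zero on every fiber.
For a finite CW-complex $Y$, Theorem \ref{cl}, 3) over $X\times Y$ and Proposition \ref{kk} give
$$[Y, P(C)]\cong KK_{X\times Y}(C(Y, C), C(Y, B))\cong KK_X(C, C(Y, B))\cong[Y, \Map(\cK C, \cK B)].$$
The last bijection uses $\cK C(Y, B)\simeq(\cK B)^Y$, which follows by induction on the cells of $Y$.
Thus $P(C)\to\Map(\cK C, \cK B)$ is bijective on free homotopy classes of maps from $Y$.
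Its target is an infinite loop space, so the fundamental groups of the target act trivially on its homotopy groups.
Hence this map is a weak equivalence.

The restriction $P(A)\to P(C(X))$ is the evaluation at $1_A$.
It is a locally trivial fibration, since nearby projections are conjugate by a unitary depending continuously on them.
For a minimal projection $q\in\K$, its fiber over $1_B\otimes q$ is $\Hom_X(A, B)$.
So this space is weakly equivalent to the homotopy fiber of $\Map(\cK A, \cK B)\to\Map(\one, \cK B)$ over the unit, which is the space of pointed maps.

It remains to compare isomorphisms with those homomorphisms which induce equivalences of sheaves.
Let $\varphi$ be a family of the latter over a disc $Y$, consisting of isomorphisms over $\partial Y$.
By Theorem \ref{cl} over $X\times Y$, there are a family $\alpha$ of isomorphisms over $Y$ and a path of unitaries $v_t\in C(Y, B)$, $t\in[0, \infty)$, with $\operatorname{Ad}v_t\circ\alpha\to\varphi$.
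This is a homotopy from a family of isomorphisms to $\varphi$, and it consists of isomorphisms over $\partial Y$.
Hence the inclusion of the space of isomorphisms is a weak equivalence.
\end{proof}

\subsection{Tame sheaves}
\begin{dfn}
A sheaf $\cF$ is tame if $\pi_*\cF(F')\to\pi_*\cF(F)$ has finitely generated image for all closed sets $F\Subset F'$.
A Kirchberg field $A$ is tame if $\cK A$ is tame.
\end{dfn}

We say that a map of abelian groups is \emph{small} if its image is finitely generated, and that a map of $KU$-modules is small if it is so on $\pi_*$.
Recall that a compact ENR is a retract of a finite polyhedron.
Finite CW-complexes and closed topological manifolds are examples.

\begin{lem}\label{tame}
1) Tame sheaves are countable, and they are closed under shifts, cofibers and retracts.

2) A sheaf $\cF$ is tame if and only if $\cF_c(V)\to\cF_c(U)$ is small for all open sets $V\Subset U$.

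3) A sheaf which is locally equivalent to tame (resp. countable) sheaves is tame (resp. countable).

4) If $X$ is a compact ENR, then $\one$ is tame.
\end{lem}
\begin{proof}
Consider maps of exact sequences
$$(L_0\to M_0\to N_0)\longrightarrow(L_1\to M_1\to N_1)\longrightarrow(L_2\to M_2\to N_2)$$
with $N_0\to N_1$ and $L_1\to L_2$ small.
Then $M_0\to M_2$ is small.
Indeed, the quotient of $M_0$ by $\ker(M_0\to N_1)$ is finitely generated, and the image of this kernel in $M_1$ comes from $L_1$.

1) Countability follows from the last condition in (\ref{ksh}).
For cofibers, insert a closed set $F\Subset G\Subset F'$ and apply the observation above.
Shifts and retracts are clear.

2) Since $X\Subset X$, either condition implies that $\cF(X)$ is finite.
One has $V\Subset U$ if and only if $X\setminus U\Subset X\setminus V$.
Now apply the observation to the long exact sequences of $\cF_c(U)\to\cF(X)\to\cF(X\setminus U)$.

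3) Call an open set $W$ good if $\cF(F')\to\cF(F)$ is small for all $F\Subset F'\subset W$.
By compactness, it suffices to show that the union of good sets $W_1, W_2$ is good.
Given $F\Subset F'\subset W_1\cup W_2$, choose closed sets with $F=F_1\cup F_2$ and $F_i\Subset G_i\Subset H_i\subset W_i\cap F'$.
The observation applies to the Mayer--Vietoris sequences
$$\pi_{*+1}\cF(E_1\cap E_2)\to\pi_*\cF(E_1\cup E_2)\to\pi_*\cF(E_1)\oplus\pi_*\cF(E_2),\qquad E=H, G, F.$$
The same sequences prove the statement on countability.

4) Let $r:P\to X$ be a retraction from a finite polyhedron.
Then $\one$ is a retract of the sheaf $F\mapsto K(C(r^{-1}F))$.
This sheaf is tame, since for $F\Subset F'$ there is a finite polyhedron between $r^{-1}F$ and $r^{-1}F'$.
\end{proof}

\begin{lem}\label{fac}
The composition of two small maps $L\xrightarrow{f}M\xrightarrow{g}N$ of $KU$-modules factors through a finite module.
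\end{lem}
\begin{proof}
Choose maps $Q\to M$ and $Q'\to N$ from finite modules which realize the inclusions of the images of $\pi_*f$ and $\pi_*g$.
Let $\overline{M}$ and $\overline{N}$ be the cofibers of $Q\to M$ and $Q\oplus Q'\to N$.
Since $\pi_*M\to\pi_*\overline{M}$ is surjective, the induced maps $L\to\overline{M}$ and $\overline{M}\to\overline{N}$ both vanish on $\pi_*$.
A free resolution of $L$ of length one shows that the first map factors through a free module.
Hence the composition $L\to\overline{N}$ is null, and $g\circ f$ lifts to $Q\oplus Q'$.
\end{proof}

The next lemma derives finite generation from countability.

\begin{lem}\label{baire}
Let $H_0\leftarrow H_1\leftarrow\cdots$ be a tower of countable abelian groups.
If $\varinjlim\Hom(H_n, \Z)$ and $\varinjlim\Ext(H_n, \Z)$ are countable, then $H_m\to H_0$ is small for some $m$.
\end{lem}
\begin{proof}
For a countable group $G$, the group $\Hom(G, \Z)$ is Polish in the topology of pointwise convergence.
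If an increasing union of analytic subgroups of a Polish group has countable index, then one of them is open, by the theorems of Baire and Pettis (see \cite[Th. 9.9, 21.6]{Ke}).

Choose a presentation $0\to Q\to P\to H_0\to0$ with $P, Q$ countable and free, and let $0\to Q\to E_n\to H_n\to0$ be its pull-back.
The kernel of $\Hom(Q, \Z)\to\Ext(H_n, \Z)$ is the image of $\Hom(E_n, \Z)$, so it is analytic.
The union of these kernels has countable index, and hence one of them is open.
So there are $n$ and a decomposition $Q=Q'\oplus Q''$, with $Q'$ finitely generated, such that
$$\Hom(E_n/Q', \Z)\to\Hom(Q'', \Z)$$
is surjective.

This continuous surjection of Polish groups is open.
Thus the coordinate functionals of a basis $\{e_j\}$ of $Q''$ lift to functionals $\lambda_j$ such that, for each $y\in E_n/Q'$, only finitely many $\lambda_j(y)$ are non-zero.
The map $y\mapsto\sum_j\lambda_j(y)e_j$ is a retraction of $E_n/Q'$ onto $Q''$.
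Therefore $E_n/Q'\to H_n$ splits, and $H_n\to H_0$ lifts to a map $H_n\to P/Q'$.

Write $P/Q'=P'\oplus P''$ with $P'$ finitely generated and $P''$ free.
The kernels of $\Hom(P'', \Z)\to\Hom(H_m, \Z)$, $m\geq n$, are closed, and their union has countable index.
One of them is open, and so contains all but finitely many coordinate functionals.
For this $m$, the map $H_m\to P'\oplus P''$ is small, and hence so is $H_m\to H_0$.
\end{proof}

\begin{thm}\label{ver}
For a countable sheaf $\cF$, the dual $\DD\cF$ is countable if and only if $\cF$ is tame.
In this case $\DD\cF$ is tame, and the canonical map $\cF\to\DD\DD\cF$ is an equivalence.
\end{thm}
\begin{proof}
Assume that $\DD\cF$ is countable, and let $V\Subset U$ be open.
Choose a base $U=U_0\supset U_1\supset\cdots$ of open neighborhoods of $\overline{V}$.
One has
$$(\DD\cF)(\overline{V})=\varinjlim\cF_c(U_n)^\vee.$$
By (\ref{uct}), the tower $H_n:=\pi_*\cF_c(U_n)$ satisfies the assumptions of Lemma \ref{baire}.
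The map $\cF_c(V)\to\cF_c(U)$ factors through every $\cF_c(U_m)$, so it is small.
Lemma \ref{tame}, 2) shows that $\cF$ is tame.

Conversely, let $\cF$ be tame.
For closed sets $F\Subset F'$, choose open sets $F\subset V\Subset V'\Subset U\subset F'$.
The restriction $(\DD\cF)(F')\to(\DD\cF)(F)$ factors through the dual of $\cF_c(V)\to\cF_c(U)$, and hence through a finite module by Lemma \ref{fac}.
Thus $\DD\cF$ is tame, and in particular countable.

Finally, write an open set $U$ as the union of closed sets $F_n\Subset F_{n+1}$.
For any sheaf $\cG$, the module $\cG_c(U)$ is the colimit of $\fib(\cG(X)\to\cG(X\setminus F_n))$.
For $\cG=\DD\cF$, this fiber is
$$\fib\bigl(\cF(X)^\vee\to\cF_c(X\setminus F_n)^\vee\bigr)=\cF(F_n)^\vee.$$
So the map $\cF(U)\to(\DD\DD\cF)(U)$, which is adjoint to the evaluation pairing, is the limit of the canonical maps $\cF(F_n)\to\cF(F_n)^{\vee\vee}$.
By Lemma \ref{fac}, each $\cF(F_{n+2})\to\cF(F_n)$ factors through a finite module.
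The cofibers of the canonical maps therefore form a tower whose two-step transition maps are null, and its limit is zero.
\end{proof}

\section{The main theorem}
For a Kirchberg field $A$ over $X$, let
$$C_A:=\{f\in C([0, 1], A)\;|\;f(0)=0,\ f(1)\in C(X)1_A\}\in\fB_X$$
be the mapping cone of the unital map, and let $e:C_A\to C(X)$ be the evaluation at $1$.

\begin{dfn}\label{rec}
A Kirchberg field $B$ is a reciprocal of $A$ if there is $\nu\in KK_X(C_A\otimes_XB, C(X))$ with the following properties.

1) The composition of ${\rm id}\otimes1_B:C_A\to C_A\otimes_XB$ with $\nu$ is the class of $e$.

2) For every $D\in\fB_X$, the following map is bijective:
$$KK_X(D, B)\ni\xi\mapsto\nu\circ({\rm id}\otimes\xi)\in KK_X(C_A\otimes_XD, C(X)).$$
\end{dfn}

If $X$ is a point and $K_*(A)$ is finitely generated, this makes $B$ the Spanier--Whitehead K-dual of $C_A$, and $B$ is the reciprocal algebra of \cite{S2}.

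For a pointed sheaf $u:\one\to\cF$, we define a pointed sheaf $R\cF$ by applying $\cD$ to $\fib(u)\to\one$:
$$R\cF:=\bigl(\one\to\cD\fib(u)\bigr).$$
This is a contravariant functor.
Applying $\cD$ to $\fib(u)\to\one\to\cF$ gives a fiber sequence
\begin{equation}\label{RR}
\cD\cF\xrightarrow{\cD u}\one\to R\cF.
\end{equation}
Thus $RR\cF$ is naturally the pointed sheaf $\cD\cD u:\one\to\cD\cD\cF$.

\begin{lem}\label{R}
A Kirchberg field $B$ is a reciprocal of $A$ if and only if $\cK B\simeq R\cK A$ as pointed sheaves.
In particular, a reciprocal is unique up to isomorphism, and it exists if and only if $\cD\cK A$ is countable.
\end{lem}
\begin{proof}
The map $\cK e:\cK C_A\to\one$ is the fiber of $\one\to\cK A$.
By Proposition \ref{kk} and (\ref{mon}), the classes $\nu$ correspond to the homotopy classes of maps $\nu':\cK B\to\cD\cK C_A=R\cK A$.
Condition 1) says that $\nu'$ is pointed up to homotopy.
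Condition 2) says that $[\cG, \nu']$ is bijective for every countable sheaf $\cG$.
Since the sheaves $\Sigma^i\one_U$ are countable, this holds exactly when $\nu'$ is an equivalence.
The last statement follows from Theorem \ref{dic} and (\ref{RR}).
\end{proof}

We denote the reciprocal of $A$ by $\hat{A}$.

\begin{thm}\label{M}
Let $X$ be a closed topological manifold or, more generally, a compact ENR with invertible $\omega_X$.

1) A Kirchberg field $A$ over $X$ has a reciprocal if and only if it is tame.

2) If $A$ is tame, then $\hat{A}$ is tame and $A$ is the reciprocal of $\hat{A}$.

3) Reciprocity is an anti-equivalence of the $\infty$-category of tame Kirchberg fields.
For tame $A, B$, there are weak homotopy equivalences
$$\Hom_X(A, B)\simeq\Hom_X(\hat{B}, \hat{A}),\qquad\BAut_X(A)\simeq\BAut_X(\hat{A}).$$
\end{thm}
\begin{proof}
The sheaf $\omega_X$ is locally a shift of $\one$, and $\underline{\Hom}$ commutes with restriction to open sets.
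Hence $\cD\cF$ is locally a shift of $\DD\cF$, and the canonical map $\cF\to\cD\cD\cF$ is locally identified with $\cF\to\DD\DD\cF$.
By Lemma \ref{tame}, 3), Theorem \ref{ver} remains true with $\cD$ in place of $\DD$.
Together with Lemma \ref{R}, this proves 1).

If $\cF$ is a tame pointed sheaf, then $R\cF$ is tame by (\ref{RR}) and Lemma \ref{tame}, 1), 4).
The natural pointed map $\cF\to\cD\cD\cF=RR\cF$ is an equivalence.
Thus $R$ is an anti-equivalence of the $\infty$-category of tame pointed sheaves, and it is its own inverse.
Lemma \ref{R} now gives 2), and Theorem \ref{dic} gives the anti-equivalence in 3).

By the last statement of Theorem \ref{dic}, the space $\BAut_X(A)$ is weakly equivalent to the component of $\cK A$ in the $\infty$-groupoid of tame pointed sheaves.
An $\infty$-groupoid is equivalent to its opposite, so $R$ identifies this component with that of $\cK\hat{A}$.
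\end{proof}

The assumption on $\omega_X$ cannot be weakened.

\begin{thm}\label{base}
Let $X$ be a compact ENR.
Assume that every tame Kirchberg field $A$ over $X$ has a reciprocal $\hat{A}$, and that $A$ is the reciprocal of $\hat{A}$.
Then $\omega_X$ is invertible.
\end{thm}
\begin{proof}
Since $\one$ is tame, Theorem \ref{ver} shows that $\omega_X=\DD\one$ is tame and that $\DD\omega_X\simeq\one$.
Hence, for every sheaf $\cF$, one has
$$\cD\cF\simeq\underline{\Hom}(\cF, \DD\omega_X)\simeq\DD(\cF\otimes\omega_X).$$
Let $A$ be the tame field corresponding to the zero map $\one\to\omega_X$.
By Lemma \ref{R}, the assumption implies that $\cD\omega_X$ is countable and that
$$\omega_X\simeq\cD\cD\omega_X\simeq\DD\cG,\qquad\cG:=\cD\omega_X\otimes\omega_X.$$
The sheaf $\cG$ is countable by Proposition \ref{kk} and (\ref{mon}), and its Verdier dual is countable.
Theorem \ref{ver} gives $\cG\simeq\DD\DD\cG\simeq\DD\omega_X\simeq\one$.
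\end{proof}

For locally trivial fields no assumption on $\omega_X$ is needed, and we recover the map of \cite{S1}.

\begin{cor}\label{T}
Let $A$ be a locally trivial field of $\cO_{n+1}$ over a connected finite CW-complex $X$.
Then $\hat{A}$ exists, it is a locally trivial field of $\M_n(\cO_\infty)$, and $[\hat{A}]=T_X([A])$.
\end{cor}
\begin{proof}
Put $\cI:=\cK C_A$.
The map $\cI\to\one$ is locally equivalent to $n:\one\to\one$, and hence so is $\one\to\cD\cI$.
Thus $\cD\cI$ is countable and $\hat{A}$ exists.
Theorem \ref{dic}, applied over small closed neighborhoods, shows that $\hat{A}$ is a locally trivial field of $\M_n(\cO_\infty)$.
Since $\cI$ is invertible, (\ref{mon}) gives
$$K_0(\hat{A}\otimes_XA)=[\one, \cD\cI\otimes\cK A]=[\cI, \cK A].$$
The class of the unit corresponds to the composition $\cI\to\one\to\cK A$, which is zero.
By \cite[Prop. 3.4]{S1}, a locally trivial field $B$ of $\M_n(\cO_\infty)$ represents $T_X([A])$ if and only if $[1]_0=0$ in $K_0(B\otimes_XA)$.
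\end{proof}

Every finite dimensional compact metrizable space embeds into a sphere, so the next corollary applies to all such spaces $Z$.

\begin{cor}\label{alex}
Let $Z$ be a closed subset of a closed topological manifold $X$.
There is an anti-equivalence between tame Kirchberg fields over $Z$ and tame Kirchberg fields over $X$ whose fibers outside $Z$ are isomorphic to $\cO_\infty$.
It is bijective on isomorphism classes, and it preserves the weak homotopy types of the classifying spaces of the automorphism groups.
\end{cor}
\begin{proof}
The direct image identifies the pointed sheaves on $Z$ with the pointed sheaves on $X$ which vanish on $U:=X\setminus Z$.
It preserves and reflects tameness, since the pairs $F\Subset F'$ of closed sets in $Z$ are exactly the intersections with $Z$ of such pairs in $X$.

By biduality, a tame sheaf $\cF$ vanishes on $U$ if and only if $\cD\cF$ does.
By (\ref{RR}), this means that $\one\to R\cF$ is an equivalence over $U$.
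For a Kirchberg field $B$, the unit map $KU\to K(B_x)$ is an equivalence if and only if $B_x\cong\cO_\infty$.
The statement now follows from Theorems \ref{dic} and \ref{M}.
\end{proof}

\begin{rem}\label{ex1}
We compute the reciprocal of a field of Cuntz algebras which is not locally trivial.
Let $X$ be a closed triangulated manifold, let $j:U\to X$ be the complement of a subcomplex, and let $m=kn$ with $k\geq2$.
Define $\cI$ as the push-out of $\one\leftarrow\one_U\xrightarrow{k}\one_U$.
Map it to $\one$ by $m$ on the first term and by $n$ times the inclusion on the last one.
The cofiber of $\cI\to\one$ gives a field $A$ with fibers $\cO_{n+1}$ on $U$ and $\cO_{m+1}$ outside $U$.
It is tame by Lemma \ref{tame}, and $\cK\hat{A}$ is the pull-back of
$$\one\to j_*j^*\one\xleftarrow{k}j_*j^*\one.$$
If $U$ is the interior of a compact codimension zero submanifold, then $j_*j^*\one=\one_{\overline{U}}$.
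So $\hat{A}$ has the fibers $\M_n(\cO_\infty)$ on $\overline{U}$ and $\M_m(\cO_\infty)$ outside $\overline{U}$.
On the boundary of $U$, the fiber of $\hat{A}$ is not the reciprocal of the fiber of $A$.
If $U$ is the complement of a non-isolated point $x$, then $K_0(\hat{A}_x)\oplus K_1(\hat{A}_x)\cong\Z\oplus\Z/k\Z$.
\end{rem}

\begin{rem}\label{ex2}
The existence of $\hat{A}$ and the existence of the reciprocals of the fibers of $A$ are independent of each other.
Let $X=\mathbb{R}/\Z$.

For a Cantor set $Z\subset X$, the pointed sheaf $\one\to\one_Z$ gives a field with fibers $\cO_\infty$ on $Z$ and $\cO_2$ outside $Z$.
Its $K_0$-group $C(Z, \Z)$ is not finitely generated.
So this field has no reciprocal, while all its fibers have one.

Next, let $\cF:=\bigoplus_J\one_J$, pointed by zero, where $J$ runs through the half-open dyadic arcs $[a2^{-l}, (a+1)2^{-l})$, $l\geq1$.
One has $\one_J(F)=K(C_0(J\cap F))$, which is zero unless $J$ meets the boundary $\partial F$.
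For $F\Subset F'$, only finitely many $J$ meet both $\partial F$ and $\partial F'$.
Hence $\cF$ is tame, and the corresponding field has a reciprocal.
All its fibers are isomorphic, with $K_0$-group $\bigoplus_{\mathbb{N}}\Z$.
None of them has a reciprocal, by Theorem \ref{M} for a point.
The field is nowhere locally trivial, since a trivial field with this fiber over an arc is not tame.
\end{rem}

\begin{thebibliography}{HRW}
\bibitem[Bl]{Bl} E. Blanchard, Tensor products of $C(X)$-algebras over $C(X)$, Ast\'erisque 232 (1995).
\bibitem[BM]{BM} A. Borel and J. C. Moore, Homology theory for locally compact spaces, Michigan Math. J. 7 (1960).
\bibitem[Br]{Br} G. E. Bredon, Sheaf theory, second edition, Springer, 1997.
\bibitem[Bu1]{Bu1} U. Bunke, KK- and E-theory via homotopy theory, arXiv:2304.12607.
\bibitem[Bu2]{Bu2} U. Bunke, $E$-theory of $X$-$C^*$-algebras and functor formalisms, arXiv:2605.19863.
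\bibitem[D1]{D4} M. Dadarlat, The homotopy groups of the automorphism group of Kirchberg algebras, J. Noncommut. Geom. 1 (2007).
\bibitem[D2]{D2} M. Dadarlat, Continuous fields of C*-algebras over finite dimensional spaces, Adv. Math. 222 (2009).
\bibitem[D3]{D3} M. Dadarlat, Fiberwise KK-equivalence of continuous fields of C*-algebras, J. K-Theory 3 (2009).
\bibitem[DE]{DE} M. Dadarlat and G. A. Elliott, One-parameter continuous fields of Kirchberg algebras, Comm. Math. Phys. 274 (2007).
\bibitem[G]{G} J. Gabe, Classification of $\cO_\infty$-stable C*-algebras, Mem. Amer. Math. Soc. 293 (2024).
\bibitem[HM]{HM} C. Heyer and L. Mann, 6-functor formalisms and smooth representations, preprint, 2024.
\bibitem[HRW]{HRW} I. Hirshberg, M. R{\o}rdam and W. Winter, $C_0(X)$-algebras, stability and strongly self-absorbing C*-algebras, Math. Ann. 339 (2007).
\bibitem[KS]{KS} J. Kaminker and C. L. Schochet, Spanier--Whitehead K-duality for C*-algebras, arXiv:1609.00409.
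\bibitem[Ka]{Ka} G. G. Kasparov, Equivariant KK-theory and the Novikov conjecture, Invent. Math. 91 (1988).
\bibitem[Ke]{Ke} A. S. Kechris, Classical descriptive set theory, Springer, 1995.
\bibitem[Ki]{Ki} E. Kirchberg, Das nicht-kommutative Michael-Auswahlprinzip und die Klassifikation nicht-einfacher Algebren, in: C*-algebras (M\"unster, 1999), Springer, 2000.
\bibitem[L1]{L1} J. Lurie, Higher topos theory, Ann. of Math. Stud. 170, 2009.
\bibitem[L2]{L2} J. Lurie, Higher algebra, 2017.
\bibitem[MN]{MN} R. Meyer and R. Nest, C*-algebras over topological spaces: the bootstrap class, M\"unster J. Math. 2 (2009).
\bibitem[NR]{NR} R. J. Nunke and J. J. Rotman, Singular cohomology groups, J. London Math. Soc. 37 (1962).
\bibitem[RS]{RS} J. Rosenberg and C. Schochet, The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor, Duke Math. J. 55 (1987).
\bibitem[S1]{S1} T. Sogabe, A topological invariant for continuous fields of Cuntz algebras II, arXiv, 2020.
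\bibitem[S2]{S2} T. Sogabe, The reciprocal Kirchberg algebras, arXiv, 2022.
\end{thebibliography}

\end{document}
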